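\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\Hb}{\bar H}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Higher-order convergence without compatibility conditions]{Higher-order convergence for parabolic multiscale problems without temporal regularity or compatibility conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Galerkin methods for parabolic equations whose coefficient is only bounded and measurable. For sources in $H^k$, the enriched localized orthogonal decomposition method of Kalyanaraman, Krumbiegel, Maier, and Wang converges in $H^1$ with order $k+1$, provided that the source has about $k/2+2$ time derivatives and the data satisfy as many compatibility conditions. We construct a localized multiscale space that needs neither hypothesis. It gives the orders $k+1$ in $H^1$ and $k+2$ in $L^2$, uniformly in time and without logarithmic loss, for sources that are merely bounded in time. For $d\ge2$, it still has dimension $\mathcal O(H^{-d})$ and is computed on patches of $\mathcal O(|\log H|)$ layers. Initial values in $L^2$ give the same orders at positive times. For discontinuous sources, we determine the necessary dimension up to a constant.
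\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the spatial discretization of the heat equation in a heterogeneous medium. If the diffusion coefficient is only known to be bounded and positive, polynomial finite elements may converge arbitrarily slowly. Multiscale methods replace them with a small number of functions that are computed locally from the coefficient and then reused for all data and all times.

One such method is the localized orthogonal decomposition (LOD) \cite{MalP14}. For elliptic problems with a right-hand side in $H^k$, its higher-order versions \cite{Mai21,DonHM23,HauLM25} reach an $H^1$-error of size $H^{k+1}$. They use $\mathcal O(H^{-d})$ basis functions, supported on $\mathcal O(|\log H|)$ layers of a mesh of size $H$. For parabolic problems, second order in $L^2$ is known also for nonsmooth initial values \cite{MalP18}. Other approaches use local space-time spaces \cite{SchS22} or local Krylov spaces \cite{ChuJLW26}, the latter with first order in the energy norm.

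Higher orders do not carry over directly to time-dependent problems, as observed in \cite{KruM25}. Kalyanaraman, Krumbiegel, Maier, and Wang \cite{KalKMW25} recovered the order $k+1$ for the heat equation with an enriched higher-order LOD (eho-LOD) method, which they extended to waves in \cite{KalKMW26}. Their main theorem is the result closest to ours. It requires $\lfloor k/2\rfloor+2$ time derivatives of the source and the same number of compatibility conditions at $t=0$. These conditions exclude, for instance, the data $f=1$ and $u_0=0$. We show that for these data the eho-LOD method has order at most $3/2$, even for a constant coefficient.

In this paper, we remove both hypotheses by a different enrichment. For $u_0=0$ and $1\le q\le\infty$, the error $e$ of our method satisfies
\[
\|e\|_{L^q(0,T;L^2)}+H\|\nabla e\|_{L^q(0,T;L^2)}\le CH^{k+2}\|f\|_{L^q(0,T;H^k(\Omega))}
\]
with $C$ independent of $T$. This is the exact counterpart of the elliptic estimate. The dimension remains $\mathcal O(H^{-d})$, and for $d\ge2$ the patches still have $\mathcal O(|\log H|)$ layers. We also treat nonzero initial values and sources that jump across the faces of a mesh of size $\Hb\ge H$. For such sources the dimension is $\mathcal O(H^{-d}+\Hb^{-d}|\log H|^2)$, and we prove that both terms are necessary.

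The idea is to approximate the resolvent of the elliptic operator on a whole sector, whereas the enrichment of \cite{KalKMW25} corresponds to an expansion at the origin. As in the multiscale spectral generalized finite element method \cite{BabL11}, we split the solution locally into a particular and a homogeneous part and use a partition of unity \cite{MelB96}. The particular part is approximated in rational Krylov spaces with geometrically spaced shifts, cf.\ \cite{New64,DruKZ09}. We use many shifts only for the few coarse components of the source, which keeps the dimension optimal. The homogeneous part is made harmonic by adding a variable, a device known from the study of eigenfunctions \cite{JerL99}. We then use the sharp approximation rate for harmonic functions with rough coefficients, for which we refer to the recent work of Hauck, Ma, and Peterseim \cite{HauMP26}.

Section~\ref{sec:method} contains the construction and the statements of the results, and Section~\ref{sec:proofs} contains the proofs. In Section~\ref{sec:examples}, two analytical examples show that the change of space and our remaining condition on the initial value are needed. Section~\ref{sec:conclusion} concludes.

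\subsection*{Notation}
The constants hidden in $\lesssim$ and $\sim$, and the generic constants $c,C>0$, depend only on $\Omega$, $k$, the mesh regularity, and the bounds $\alpha,\beta$ on the coefficient, unless stated otherwise. The norm of $L^2(D)$ is $\|\cdot\|_D$, and
\[
\tn{v}_{\kappa,D}^2=\|\nabla v\|_D^2+\kappa\|v\|_D^2,\qquad\kappa\ge0 .
\]
We drop $D$ if $D=\Omega$, and we abbreviate $\tn{v}^2=\|\nabla v\|^2+H^{-2}\|v\|^2$. The norm of the dual of $H^1_0(\Omega)$ is $\|\cdot\|_{-1}$. Functions on $\Omega$ are extended by zero, and real spaces are complexified where needed.

\section{Numerical homogenization}\label{sec:method}

\subsection{Model problem}
Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain that can be decomposed into axis-parallel $d$-rectangles. Let $A\in L^\infty(\Omega)$ with $0<\alpha\le A\le\beta$. We consider
\begin{equation}\label{eq:pde}
\partial_tu-\operatorname{div}(A\nabla u)=f\ \text{ in }\Omega\times(0,T),\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0 .
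\end{equation}
Let $L$ be the self-adjoint operator in $L^2(\Omega)$ defined by the form $a(v,w)=(A\nabla v,\nabla w)$ on $H^1_0(\Omega)$. For $u_0\in L^2(\Omega)$ and $f\in L^1(0,T;L^2(\Omega))$, the solution is
\[
u(t)=e^{-tL}u_0+\int_0^te^{-(t-s)L}f(s)\,ds .
\]

Let $\T_{\Hb}$ be a regular, quasi-uniform mesh of $d$-rectangles of size $\Hb$. Let $\T_H$ arise from it by $n\ge0$ uniform refinements, so that $\Hb=2^nH$. The mesh $\T_{\Hb}$ describes where the data may jump. We fix an integer $k\ge1$ and write
\[
\|g\|_k^2=\sum_{K\in\T_{\Hb}}\|g\|_{H^k(K)}^2
\]
for the norm of the broken space $H^k(\T_{\Hb})\supset H^k(\Omega)$. For $0\le i\le n$, let $V_i$ be the space of discontinuous piecewise polynomials of partial degree at most $p=k-1$ on the intermediate mesh of size $2^iH$. The $L^2$-projection $\Pi_i$ onto $V_i$ satisfies
\begin{equation}\label{eq:Pi}
\|g-\Pi_ig\|\lesssim(2^iH)^s\|g\|_{H^s(\T_{2^iH})},\qquad s=0,\dots,k .
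\end{equation}

\begin{assumption}[Parameters]\label{ass:par}
We have $H\le1/2$, and the localization parameter $\ell\in\mathbb N$ satisfies $\max\{2^n,C_p|\log H|\}\le\ell\le1/H$. Here $C_p$ is a sufficiently large constant that depends only on $p,d,\alpha,\beta$.
\end{assumption}

\subsection{Problem-adapted local spaces}
Let $\rho=\ell H$, and define the cubes
\[
Q_y=y+(-\rho,\rho)^d,\qquad Q_y^*=y+(-2\rho,2\rho)^d .
\]
The center $y$ runs through the $\mathcal O(\rho^{-d})$ points of $\rho\mathbb Z^d$ for which $Q_y$ meets $\Omega$. Let $\chi_y$ be the multilinear hat function on $Q_y$. These functions sum to one on $\Omega$.

Let $V(Q_y^*)$ consist of the functions in $H^1_0(\Omega)$ that vanish outside $Q_y^*$. The form $a$ on this space defines a self-adjoint operator $L_y$ in $L^2(\Omega\cap Q_y^*)$ with compact resolvent. Functions are restricted to $\Omega\cap Q_y^*$ before a function of $L_y$ is applied to them. We use three local spaces.

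The first space, $X_y^{\rm eig}$, is spanned by the eigenfunctions of $L_y$ with eigenvalue at most $H^{-2}$.

The second space contains the responses to polynomial sources. Let $\theta=(63/64)^{1/2}$, and let $J$ be the least integer with $\theta^J\le2^{-k-2}$. Define the shifts $\mu_m=(2^m-1)H^{-2}$ and the depths
\[
r_i=J(i+1)\quad(0\le i<n),\qquad r_n=J\lceil\log_2(1/H)\rceil .
\]
We set
\[
X_y^{\rm res}=\sum_{i=0}^n\sum_{m=0}^{r_i}\sum_{\nu=1}^{r_i}(\mu_m+L_y)^{-\nu}V_i .
\]

The third space accounts for what enters through $\partial Q_y^*$. For $\rho\le s\le2\rho$, let $\widehat Q_s=(y,0)+(-s,s)^{d+1}$, with points $(x,\xi)$. Let $\mathcal H(s)$ be the space of all $U\in H^1(\widehat Q_s)$ that vanish outside $\Omega\times\mathbb R$ and satisfy
\[
\int_{\widehat Q_s}A\nabla_xU\cdot\nabla_x\Phi+\partial_\xi U\,\partial_\xi\Phi=0
\]
for all $\Phi\in H^1_0(\widehat Q_s)$ that vanish outside $\Omega\times\mathbb R$. It is a Hilbert space with $\|U\|_{\mathcal H(s)}^2=\|\nabla U\|^2_{\widehat Q_s}+\rho^{-2}\|U\|_{\widehat Q_s}^2$.

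\begin{lemma}[{cf.\ \cite{HauMP26}}]\label{lem:width}
The restriction operator $\mathcal H(2\rho)\to\mathcal H(\rho)$ is compact. There is an integer $C_1=C_1(d,\alpha,\beta)$ such that its singular values satisfy $\sigma_{C_1m^d}\le e^{-m}$ for all $m\in\mathbb N$.
\end{lemma}

We claim no novelty for this rate, but we include a proof of the version needed here. Let $U_1,U_2,\ldots\in\mathcal H(\rho)$ be the corresponding left singular vectors. We set
\[
X_y^{\rm har}=\operatorname{span}\{\mathcal MU_i: i\le C_1(4\ell)^d\},\qquad
\mathcal MU=\frac1{2H}\int_{-H}^HU(\cdot,\xi)\,d\xi .
\]

The multiscale space is
\[
X_H=\sum_y\chi_y\big(X_y^{\rm eig}+X_y^{\rm res}+X_y^{\rm har}\big)\subset H^1_0(\Omega).
\]
The summand with index $y$ is supported in $\overline{Q_y}$ and uses the coefficient only in $Q_y^*$. It does not depend on $f$, $u_0$, or $T$.

\subsection{Semi-discrete method}
Let $X$ be a finite-dimensional space with $X_H\subset X\subset H^1_0(\Omega)$. For example, $X$ may be $X_H$ itself or its sum with the eho-LOD space. We seek $u_H\colon[0,T]\to X$ with
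\begin{equation}\label{eq:method}
(\partial_tu_H,v)+a(u_H,v)=(f,v)\qquad\text{for all }v\in X .
\end{equation}
Let $P$ and $R$ be the $L^2$-orthogonal and the $a$-orthogonal projection onto $X$, and let $e=u-u_H$. By linearity, the source and the initial value can be treated separately.

\begin{theorem}[Error of the semi-discrete solution]\label{thm:main}
Under Assumption~\ref{ass:par}, we have
\begin{equation}\label{eq:dim}
\dim X_H\lesssim H^{-d}+\Hb^{-d}|\log H|^2,
\end{equation}
and the following estimates hold with constants independent of $T$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $u_0=u_H(0)=0$, then for every $1\le q\le\infty$
\[
\|e\|_{L^q(0,T;L^2)}+H\|\nabla e\|_{L^q(0,T;L^2)}\lesssim H^{k+2}\|f\|_{L^q(0,T;H^k(\T_{\Hb}))}.
\]
\item If $f=0$, $u_0\in L^2(\Omega)$, and $u_H(0)=Pu_0$, then for $t>0$
\[
\|e(t)\|+H\|\nabla e(t)\|\lesssim H^{k+2}\,t^{-(k+2)/2}\|u_0\| .
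\]
\item If, in addition, $u_0\in H^k(\T_{\Hb})$, then
\[
\|e(t)\|+t^{1/2}\|\nabla e(t)\|\lesssim H^k\min\{1,H^2/t\}\|u_0\|_k .
\]
\item If $f=0$, $u_0=w+\sum_{\nu=1}^kL^{-\nu}g_\nu$, and $u_H(0)=Ru_0$, then for $t\ge0$
\[
\|e(t)\|+H\|\nabla e(t)\|\lesssim H^{k+2}\Big(\|L^{(k+2)/2}w\|+\sum_{\nu=1}^k\|g_\nu\|_k\Big),
\]
whenever the right-hand side is finite.
\end{enumerate}
\end{theorem}

\begin{remark}[Parameters]\label{rem:par}
The choice $2^n\sim|\log H|^{2/d}$ gives $\dim X_H\lesssim H^{-d}$. It permits $\ell\sim|\log H|$ for $d\ge2$ and $\ell\sim|\log H|^2$ for $d=1$. It covers all sources with values in $H^k(\Omega)$, and even those that jump on a mesh of size $H|\log H|^{2/d}$. The choice $n=0$ covers sources with values in $H^k(\T_H)$, with dimension $\mathcal O(H^{-d}|\log H|^2)$.
\end{remark}

The hypotheses of \cite{KalKMW25} provide a bound on
\[
C_{\rm data}^{m}=\|f\|_{C^m([0,T];H^k(\T_H))}+\|u\|_{C^m([0,T];H^1_0)}+\|u\|_{C^{m+1}([0,T];L^2)}
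\]
for $m=\lceil p/2\rceil+2$. Under these hypotheses, their estimate also holds for our space, for every $n$ and with one time derivative fewer.

\begin{proposition}[Solutions that are smooth in time]\label{prop:smooth}
Let Assumption~\ref{ass:par} hold, let $m=\lceil p/2\rceil+1$, and let $u_H(0)=Ru_0$. Then
\[
\sup_{t\le T}\|\nabla e(t)\|\lesssim(1+T^{1/2})H^{k+1}C^m_{\rm data}.
\]
\end{proposition}

\begin{remark}[Initial values]
For a solution with this regularity, iterating $u=L^{-1}(f-\partial_tu)$ gives
\begin{equation}\label{eq:expansion}
u=\sum_{\nu=1}^{m}(-1)^{\nu-1}L^{-\nu}\partial_t^{\nu-1}f+(-1)^mL^{-m}\partial_t^mu .
\end{equation}
Hence the initial values of \cite{KalKMW25} have the form in (iv), with $g_\nu$ dictated by $f$. Theorem~\ref{thm:main} requires no relation between $u_0$ and $f$. Some adaptation of $u_0$ to $A$ is unavoidable for high-order $H^1$-estimates up to $t=0$, see Example~\ref{ex:init}.
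\end{remark}

The last result shows that \eqref{eq:dim} cannot be improved by any choice of a time-independent space. It applies already to sources that are constant in time. For an arbitrary subspace $X\subset H^1_0(\Omega)$, let
\[
\epsilon_X(g)=\sup_{t\le T}\inf_{v\in X}\|\nabla(u(t)-v)\|,
\]
where $u$ solves \eqref{eq:pde} with $f\equiv g$ and $u_0=0$.

\begin{theorem}[Optimality]\label{thm:lower}
Let $X\subset H^1_0(\Omega)$ be spanned by $N$ functions, and consider the estimate
\begin{equation}\label{eq:hyp}
\epsilon_X(g)\le C_0H^{k+1}\|g\|_k .
\end{equation}
The following statements hold for sufficiently small $H\le\Hb$, with constants that may also depend on $C_0$ and $T$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $A$, if \eqref{eq:hyp} holds for all $g\in C_c^\infty(\Omega)$, then $N\gtrsim H^{-d}$.
\item If $A=1$ and \eqref{eq:hyp} holds for the indicator functions of all elements of $\T_{\Hb}$, then $N\gtrsim\Hb^{-d}|\log H|^2$.
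\item Let $k\ge2$, and let $h\ge H$ be sufficiently small. There is a coefficient with values in $\{1,4\}$ and the following property. If the spanning functions have supports of diameter at most $h$ and \eqref{eq:hyp} holds for $g=x_1$, then $N\gtrsim h^{-d}|\log H|^2$.
\end{enumerate}
\end{theorem}

By (c), a space with $N\lesssim H^{-d}$ needs patches of at least $c|\log H|^{2/d}$ layers. For $k\ge2$, the patch sizes in Remark~\ref{rem:par} are therefore optimal for $d=1$ and $d=2$.

\section{Proofs of the main theorems}\label{sec:proofs}

Fix $\lambda_0=\lambda_0(\alpha,\Omega)\in(0,1]$ with $a(v,v)\ge2\lambda_0\|v\|^2$ on $H^1_0(\Omega)$, and let
\[
\Sigma=\{z\in\mathbb C:|\arg z|\le3\pi/4\}\cup\{z\in\mathbb C:|z|\le\lambda_0\}.
\]
Since $\cos(3\pi/8)>3/8$, we have
\begin{equation}\label{eq:sector}
\operatorname{Re}\big(e^{-\mathrm i\arg(z)/2}(z+\lambda)\big)\ge\tfrac38(|z|+\lambda)\qquad\text{for }|\arg z|\le3\pi/4,\ \lambda\ge0 .
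\end{equation}
It follows that $|z+\lambda|\ge(|z|+\lambda)/3$ for all $z\in\Sigma$ and $\lambda\ge2\lambda_0$. Hence the sesquilinear form $a_z(v,w)=a(v,w)+z(v,w)$ satisfies
\begin{equation}\label{eq:coercive}
|a_z(v,v)|\gtrsim\tn{v}_{|z|}^2,\qquad z\in\Sigma,\ v\in H^1_0(\Omega).
\end{equation}
From now on, $G(z)=(z+L)^{-1}$ and $\kappa=H^{-2}+|z|$.

\subsection{Proofs of the local approximation results}

The first proof combines the iterated Caccioppoli inequality of \cite{BabL11} with a determinant argument in the spirit of \cite{LiW00}. We use Horn's inequality \cite{Hor50}: compact operators $S_1,S_2$ between Hilbert spaces satisfy $\prod_{i\le N}\sigma_i(S_1S_2)\le\prod_{i\le N}\sigma_i(S_1)\sigma_i(S_2)$ for every $N$.

\begin{proof}[Proof of Lemma~\ref{lem:width}]
Let $\delta=\rho/m$. The restriction is the product of the $m$ contractions $\mathcal H(s+\delta)\to\mathcal H(s)$ with $s=\rho,\rho+\delta,\dots,2\rho-\delta$. Consider one of them, and let $Z=\widehat Q_{s+\delta}\setminus\widehat Q_s$. Let $\eta$ be a cut-off function that equals $1$ on $\widehat Q_s$, vanishes on $\partial\widehat Q_{s+\delta}$, and has $|\nabla\eta|\lesssim1/\delta$. Testing with $\eta^2\bar U$ gives
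\[
\|\nabla U\|_{\widehat Q_s}\lesssim\delta^{-1}\|U\|_Z,\qquad U\in\mathcal H(s+\delta).
\]
For $M\in\mathbb N$, divide $Z$ into $\mathcal O(m^dM^{d+1})$ cubes of side $\delta/M$. If $U$ has mean zero on each of these cubes and on $\widehat Q_s$, the Poincar\'e inequality yields
\[
\|U\|_{\mathcal H(s)}\lesssim\|\nabla U\|_{\widehat Q_s}\lesssim M^{-1}\|U\|_{\mathcal H(s+\delta)} .
\]
As $M$ is arbitrary, each factor is compact. For a fixed large $M$, we obtain $N_0=Cm^d$ with an integer $C$ such that each factor has $\sigma_i\le e^{-2}$ for $i>N_0$. By Horn's inequality, the singular values of the product satisfy
\[
\sigma_{2N_0}^{2N_0}\le\prod_{i\le2N_0}\sigma_i\le e^{-2N_0m}.\qedhere
\]
\end{proof}

We call $v\in H^1(Q_y^*)$ a \emph{local $z$-solution} if it vanishes outside $\Omega$ and $a_z(v,w)=0$ for all $w\in V(Q_y^*)$.

\begin{lemma}[Homogeneous part]\label{lem:hom}
Let $v$ be a local $z$-solution.
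\begin{enumerate}[label=\textup{(\alph*)}]
\item If $z\in\mathbb C$ and $|z|\le H^{-2}$, then
$\inf_{\phi\in X_y^{\rm har}}\tn{v-\phi}_{\kappa,Q_y}\lesssim e^{-\ell}\tn{v}_{\kappa,Q_y^*}$.
\item If $|\arg z|\le3\pi/4$, then
$\tn{v}_{|z|,Q_y}\lesssim e^{-c\rho|z|^{1/2}}\tn{v}_{|z|,Q_y^*}$.
This holds for every center $y\in\mathbb R^d$ and every $\rho>0$, with $c=c(\alpha,\beta)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $U(x,\xi)=v(x)\cos(\sqrt z\,\xi)$, so that $\partial_\xi^2U=-zU$. For a test function $\Phi$ in the definition of $\mathcal H(2\rho)$, almost every slice $\Phi(\cdot,\xi)$ lies in $V(Q_y^*)$. The equation for $v$ and an integration by parts in $\xi$ therefore show that $U\in\mathcal H(2\rho)$. Since $|\sqrt z\,\xi|\le2\ell$,
\[
\|U\|_{\mathcal H(2\rho)}\lesssim\rho^{1/2}e^{2\ell}\tn{v}_{\kappa,Q_y^*}.
\]
By Lemma~\ref{lem:width}, a combination $\widetilde U$ of the first $C_1(4\ell)^d$ singular vectors satisfies $\|U-\widetilde U\|_{\mathcal H(\rho)}\le e^{-4\ell}\|U\|_{\mathcal H(2\rho)}$. The Cauchy--Schwarz inequality in $\xi$ and $\kappa\le2\ell^2\rho^{-2}$ give
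\[
\tn{\mathcal M(U-\widetilde U)}_{\kappa,Q_y}\lesssim\ell H^{-1/2}\|U-\widetilde U\|_{\mathcal H(\rho)}\lesssim\ell^{3/2}e^{-2\ell}\tn{v}_{\kappa,Q_y^*}.
\]
Finally, $\mathcal MU=\gamma v$ with $\gamma=\sin(H\sqrt z)/(H\sqrt z)$, and $|\gamma-1|\le\sinh(1)-1<1/5$. We take $\phi=\gamma^{-1}\mathcal M\widetilde U$.

(b) Let $\eta=\exp(c|z|^{1/2}\dist(\cdot,\partial Q_y^*))-1$ on $Q_y^*$. We test with $\eta^2v$ and use \eqref{eq:sector} and Young's inequality. With norms over $Q_y^*$, this gives
\[
\|\eta\nabla v\|^2+|z|\|\eta v\|^2\le C\|v\nabla\eta\|^2\le2Cc^2|z|\big(\|\eta v\|^2+\|v\|^2\big).
\]
For small $c$, the first term on the right can be absorbed. Hence
\[
\|(1+\eta)\nabla v\|^2+|z|\|(1+\eta)v\|^2\lesssim\tn{v}_{|z|,Q_y^*}^2 ,
\]
and $1+\eta\ge\exp(c\rho|z|^{1/2})$ on $Q_y$.
\end{proof}

Let $\omega_y$ be the union of the elements of $\T_H$ that meet $Q_y^*$. These sets have bounded overlap.

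\begin{lemma}[Particular part]\label{lem:part}
For $z\in\Sigma$ and $g\in V_i$, we have
\[
\inf_{v\in X_y^{\rm eig}+X_y^{\rm res}}\tn{(z+L_y)^{-1}g-v}_\kappa\lesssim\kappa^{-1/2}\min\{\theta,H^2|z|\}^{r_i}\|g\|_{\omega_y}.
\]
Without the factor $\min\{\theta,H^2|z|\}^{r_i}$, the estimate holds for all $g\in L^2(\Omega)$.
\end{lemma}

\begin{proof}
Write $r=r_i$. Let $\psi(\lambda)$ be a linear combination of the functions $(\mu_m+\lambda)^{-\nu}$ with $0\le m\le r$ and $1\le\nu\le r$. Then $\psi(L_y)g\in X_y^{\rm res}$. Let $\varphi(\lambda)=1-(z+\lambda)\psi(\lambda)$ be the residual.

We expand $(z+L_y)^{-1}g-\psi(L_y)g$ in orthonormal eigenfunctions of $L_y$ and denote the coefficients of $g$ by $g_\lambda$. The components with $\lambda\le H^{-2}$ lie in $X_y^{\rm eig}$. For the others, $|z+\lambda|\gtrsim\lambda+\kappa$. Thus the square of the infimum is at most a constant times
\[
\sum_{\lambda>H^{-2}}\frac{\lambda+\kappa}{|z+\lambda|^2}|\varphi(\lambda)g_\lambda|^2\lesssim\kappa^{-1}\sum_{\lambda>H^{-2}}|\varphi(\lambda)g_\lambda|^2 .
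\]
The choice $\psi=0$ is possible for every $g\in L^2(\Omega)$ and proves the last assertion. By the geometric sum formula,
\[
\varphi(\lambda)=\Big(1-\tau\frac{z+\lambda}{\mu_m+\lambda}\Big)^r
\]
is an admissible residual for all $\tau\in\mathbb C$ and $m\le r$. We distinguish three cases.

If $H^2|z|\le\theta$, take $m=0$ and $\tau=1$. Then $|\varphi(\lambda)|=|z/\lambda|^r\le(H^2|z|)^r$.

If $\theta H^{-2}<|z|\le\mu_r$, take $1\le m\le r$ with $|z|\le\mu_m\le3|z|$. By \eqref{eq:sector}, the number $\zeta=e^{-\mathrm i\arg(z)/2}(z+\lambda)/(\mu_m+\lambda)$ satisfies $|\zeta|\le1$ and $\operatorname{Re}\zeta\ge1/8$. Hence $|1-\zeta/8|^2\le63/64$, and $\tau=e^{-\mathrm i\arg(z)/2}/8$ gives $|\varphi|\le\theta^r$.

If $|z|>\mu_r$, take $\psi(\lambda)=\mu_rz^{-1}(\mu_r+\lambda)^{-1}$, and put $\delta=\mu_r^{-1/2}\le H$. Then
\[
|\varphi(\lambda)|=\frac{|z-\mu_r|}{|z|}\,\frac{\lambda}{\mu_r+\lambda}\le2\min\{1,\delta\lambda^{1/2}\}.
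\]
Let $\eta=\min\{1,\dist(\cdot,Z)/\delta\}$, where $Z$ is the union of the faces of $\T_H$ and the complement of $Q_y^*$. Then $\eta g\in V(Q_y^*)$. In each element of $\T_H$, the part of $Q_y^*$ on which $\eta<1$ has measure $\mathcal O(\delta H^{d-1})$. Inverse estimates for polynomials give
\[
\|\varphi(L_y)g\|\lesssim\|(1-\eta)g\|_{Q_y^*}+\delta\|\nabla(\eta g)\|\lesssim(\delta/H)^{1/2}\|g\|_{\omega_y}.
\]
Since $(\delta/H)^{1/2}\lesssim2^{-r/4}\le\theta^r$, the proof is complete.
\end{proof}

\subsection{Proof of the main theorem}

We first assemble the local estimates. For $z\in\Sigma$, define the seminorm
\[
D_z(g)=\kappa^{1/2}\inf_{v\in X}\tn{G(z)g-v}_\kappa .
\]

\begin{lemma}[Global approximation]\label{lem:global}
For $z\in\Sigma$, we have
\begin{align}
D_z(g)&\lesssim\|g\|,\label{eq:D0}\\
D_z(\Pi_0g)&\lesssim H^k\big(\min\{1,H^2|z|\}+H^2\big)\|g\|_k,\label{eq:D1}\\
D_z(g)&\lesssim H^k\|g\|_k,\label{eq:D2}\\
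D_z(g)&\lesssim H^k\|g\|_{H^k(\T_H)}\qquad\text{if }|z|\le\lambda_0 .\label{eq:D3}
\end{align}
Moreover,
\begin{equation}\label{eq:ritz}
\tn{(1-R)w}\lesssim H^{s-1}\|L^{s/2}w\|,\qquad1\le s\le k+2 .
\end{equation}
\end{lemma}

\begin{proof}
We choose $C_p$ such that $e^{-c\ell}\le H^{k+4+d}$, with $c$ from Lemma~\ref{lem:hom}. Since $|\nabla\chi_y|\lesssim\kappa^{1/2}$, local approximations $v_y$ of a function $w$ satisfy
\begin{equation}\label{eq:pu}
\tn{w-\textstyle\sum_y\chi_yv_y}_\kappa^2\lesssim\sum_y\tn{w-v_y}_{\kappa,Q_y}^2 .
\end{equation}
On $Q_y^*$, write $G(z)g=(z+L_y)^{-1}g+w_y$. Then $w_y$ is a local $z$-solution. For $\lambda\ge2\lambda_0$, we have $(\lambda+\kappa)^{1/2}/|z+\lambda|\lesssim H^{-2}\kappa^{-1/2}$. Applied to $L$ and to each $L_y$, this gives
\[
\sum_y\tn{w_y}_{\kappa,Q_y^*}^2\lesssim H^{-4}\kappa^{-1}\|g\|^2 .
\]
If $|z|\le H^{-2}$, we approximate $w_y$ by Lemma~\ref{lem:hom}(a). Otherwise $\kappa\sim|z|$ and $\rho|z|^{1/2}\ge\ell$, and we approximate $w_y$ by zero using Lemma~\ref{lem:hom}(b). Together with Lemma~\ref{lem:part} and \eqref{eq:pu}, this proves \eqref{eq:D0} and
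\begin{equation}\label{eq:level}
D_z(g)\lesssim\big(\min\{\theta,H^2|z|\}^{r_i}+H^{k+2}\big)\|g\|,\qquad g\in V_i .
\end{equation}

Next, write $\Pi_0g=\sum_{i=0}^ng_i$ with $g_i=(\Pi_i-\Pi_{i+1})g$ for $i<n$ and $g_n=\Pi_ng$. Then $g_i\in V_i$. For $i<n$, we have $\|g_i\|\lesssim(2^iH)^k\|g\|_k$ and $\theta^{r_i}\le2^{-(k+2)i}$. For $i=n$, we have $\|g_n\|\le\|g\|$ and $\theta^{r_n}\le H^{k+2}$. As $2^nH\le1$, it follows that
\[
\sum_i\theta^{r_i}\|g_i\|\lesssim H^k\|g\|_k,\qquad\sum_i\|g_i\|\lesssim\|g\|_k .
\]
Since $\min\{\theta,H^2|z|\}^{r_i}\le2\theta^{r_i}\min\{1,H^2|z|\}$, summing \eqref{eq:level} gives \eqref{eq:D1}.

By \eqref{eq:D0} and \eqref{eq:Pi}, $D_z(g-\Pi_0g)\lesssim H^k\|g\|_{H^k(\T_H)}$. With \eqref{eq:D1}, this gives \eqref{eq:D2}. With \eqref{eq:level} for $\Pi_0g\in V_0$ and $r_0\ge k$, it gives \eqref{eq:D3}.

For \eqref{eq:ritz}, cover $\Omega$ by $\mathcal O(H^{-d})$ disjoint cubes whose side is a small multiple of $H$. A nonzero function with mean zero on all of them has $a(v,v)>H^{-2}\|v\|^2$. Hence $L$ has $\mathcal O(H^{-d})$ eigenvalues $\lambda\le H^{-2}$. Each corresponding $L^2$-normalized eigenfunction is a local $(-\lambda)$-solution on every cube $Q_y^*$. By Lemma~\ref{lem:hom}(a) and \eqref{eq:pu}, its distance to $X$ in $\tn{\cdot}$ is $\mathcal O(H^{-1}e^{-\ell})$. Approximating the remaining eigencomponents of $w$ by zero, we obtain
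\[
\|\nabla(1-R)w\|\lesssim H^{-1-d/2}e^{-\ell}\|w\|+H^{s-1}\|L^{s/2}w\|\lesssim H^{s-1}\|L^{s/2}w\| .
\]
Finally, duality and \eqref{eq:D0} with $z=0$ give $\|(1-R)w\|\lesssim H\|\nabla(1-R)w\|$.
\end{proof}

Let $L_H$ be the operator on $X$ defined by $a$, and set
\[
G_H(z)=(z+L_H)^{-1}P,\qquad E(z)=G(z)-G_H(z).
\]
These operators are holomorphic near $\Sigma$. The second estimate in the next lemma is what avoids a logarithm in Theorem~\ref{thm:main}(i).

\begin{lemma}[Resolvent error]\label{lem:res}
For $z\in\Sigma$, we have
\begin{gather}
\tn{E(z)g}_\kappa\lesssim\inf_{v\in X}\tn{G(z)g-v}_{|z|}\le\kappa^{-1/2}D_z(g),\label{eq:E1}\\
\tn{(E(z)-E(0))g}\lesssim H^{k+2}|z|^{1/2}\|g\|_k .\label{eq:E2}
\end{gather}
\end{lemma}

\begin{proof}
Let $w=E(z)g$. By \eqref{eq:coercive} and Galerkin orthogonality, $\tn{w}_{|z|}$ is bounded by a constant times the infimum in \eqref{eq:E1}. Moreover, $\|w\|^2=a_z(w,G(\bar z)w-v)$ for all $v\in X$. So \eqref{eq:D0} gives $\kappa^{1/2}\|w\|\lesssim\tn{w}_{|z|}$, and \eqref{eq:E1} follows.

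For $|z|\ge H^{-2}$, estimate \eqref{eq:E2} is a consequence of \eqref{eq:E1} and \eqref{eq:D2}. Let now $\lambda_0\le|z|\le H^{-2}$. By \eqref{eq:E1} and \eqref{eq:D1},
\[
\tn{E(z)\Pi_0g}+\tn{E(0)\Pi_0g}\lesssim H^{k+3}|z|\,\|g\|_k\le H^{k+2}|z|^{1/2}\|g\|_k .
\]
It remains to treat $g'=g-\Pi_0g$. By \eqref{eq:Pi}, $\|g'\|\lesssim H^k\|g\|_k$ and $\|g'\|_{-1}\lesssim H\|g'\|$. The resolvent identities $G(z)=G(0)(1-zG(z))$ and $G_H(z)=(1-zG_H(z))G_H(0)$ imply $E(z)=(1-zG_H(z))E(0)(1-zG(z))$. Therefore,
\begin{equation}\label{eq:diff}
(E(z)-E(0))g'=-zE(0)G(z)g'-zG_H(z)E(0)g'',
\end{equation}
where $g''=(1-zG(z))g'$ satisfies $\|g''\|\lesssim\|g'\|$.

By \eqref{eq:coercive}, both $G(z)$ and $G_H(z)$ are uniformly bounded from $\|\cdot\|_{-1}$ to $\tn{\cdot}_{|z|}$. Together with \eqref{eq:E1} and \eqref{eq:D0}, this bounds the first term in \eqref{eq:diff}:
\[
|z|\,\tn{E(0)G(z)g'}\lesssim|z|H\|G(z)g'\|\lesssim H^2|z|^{1/2}\|g'\| .
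\]
The operator $E(0)=(1-R)L^{-1}$ is self-adjoint in $L^2(\Omega)$, and \eqref{eq:ritz} with $s=3$ gives $\|E(0)\phi\|\lesssim H^3\|\nabla\phi\|$ for $\phi\in H^1_0(\Omega)$. By duality, $\|E(0)g''\|_{-1}\lesssim H^3\|g''\|$. Since $\tn{\cdot}\le(H|z|^{1/2})^{-1}\tn{\cdot}_{|z|}$, the second term in \eqref{eq:diff} is also bounded by $CH^2|z|^{1/2}\|g'\|$.

This proves \eqref{eq:E2} for $|z|\ge\lambda_0$, including the whole circle $|z|=\lambda_0$. The Schwarz lemma extends it to the disc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{1.} We count the dimension. The eigenvalue count in the proof of Lemma~\ref{lem:global}, applied on $Q_y^*$, gives $\dim X_y^{\rm eig}\lesssim\ell^d$. By definition, $\dim X_y^{\rm har}\lesssim\ell^d$. Since $2^n\le\ell$, the restriction of $V_i$ to $Q_y^*$ has dimension $\mathcal O((2^{-i}\ell)^d)$. Thus
\[
\dim X_y^{\rm res}\lesssim\ell^d\sum_{i<n}2^{-id}(i+1)^2+\ell^d2^{-nd}|\log H|^2\lesssim\ell^d\big(1+2^{-nd}|\log H|^2\big).
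\]
There are $\mathcal O((\ell H)^{-d})$ centers, and \eqref{eq:dim} follows.

\textbf{2.} We prove (i) and (iii). Let $\Gamma_t\subset\Sigma$ consist of the rays $\arg z=\pm3\pi/4$, $|z|\ge1/t$, joined by the arc $|z|=1/t$, $|\arg z|\le3\pi/4$. Then
\[
\E(t):=e^{-tL}-e^{-tL_H}P=\frac1{2\pi\mathrm i}\int_{\Gamma_t}e^{zt}E(z)\,dz .
\]
For each fixed $\gamma\in\mathbb R$, scaling gives
\begin{equation}\label{eq:contour}
\int_{\Gamma_t}|e^{zt}||z|^\gamma\,|dz|\lesssim t^{-\gamma-1}.
\end{equation}
By \eqref{eq:E1} and \eqref{eq:D2}, we have $\|E(z)g\|\lesssim H^k|z|^{-1}\|g\|_k$ and $\tn{E(z)g}\lesssim H^k|z|^{-1/2}\|g\|_k$. Since $\int_{\Gamma_t}e^{zt}\,dz=0$, we may also replace $E(z)$ by $E(z)-E(0)$ and use \eqref{eq:E2}. Altogether,
\[
\|\E(t)g\|\lesssim H^k\|g\|_k,\qquad\tn{\E(t)g}\lesssim H^kt^{-1/2}\min\{1,H^2/t\}\|g\|_k .
\]
These bounds imply (iii). In the setting of (i), $e(t)=\int_0^t\E(t-s)f(s)\,ds$. Since
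\[
\int_0^\infty t^{-1/2}\min\{1,H^2/t\}\,dt=4H,
\]
Young's convolution inequality proves (i).

\textbf{3.} We prove (iv). Consider the seminorm
\[
\mathcal N(g)=\sup_{z\in\Sigma}\inf_{v\in X}\tn{G(z)g-v}_{|z|}.
\]
By \eqref{eq:E1}, $\tn{E(z)g}\lesssim\mathcal N(g)$ on $\Sigma$. We claim that
\begin{equation}\label{eq:N}
\mathcal N(g)\lesssim H^{k+1}\|g\|_k,\qquad\mathcal N(g)\lesssim H^{k+1}\|L^{k/2}g\|,\qquad\mathcal N(L^{-1}g)\lesssim\mathcal N(g).
\end{equation}
The first bound follows from \eqref{eq:D2}. For the second, \eqref{eq:ritz} with $s=k+2$ and $s=k+1$ gives
\[
\tn{(1-R)G(z)g}_{|z|}\lesssim H^{k+1}\big(\|L^{(k+2)/2}G(z)g\|+|z|^{1/2}\|L^{(k+1)/2}G(z)g\|\big),
\]
and the bracket is at most $C\|L^{k/2}g\|$. For the third, let first $|z|\ge\lambda_0$, and write
\[
G(z)L^{-1}g=z^{-1}\big(G(0)g-G(z)g\big).
\]
As $\tn{v}_{|z|}\lesssim|z|^{1/2}\|\nabla v\|$ on $H^1_0(\Omega)$, this function has distance at most $C\mathcal N(g)$ from $X$ in $\tn{\cdot}_{|z|}$. On the disc $|z|\le\lambda_0$, this norm is equivalent to $\|\nabla\cdot\|$, and we apply the maximum principle to $z\mapsto(1-R)G(z)L^{-1}g$. This proves \eqref{eq:N}.

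Now let $g=Lu_0=Lw+\sum_\nu L^{1-\nu}g_\nu$. Then $u_0=G(0)g$ and $Ru_0=G_H(0)g$. By the resolvent identities,
\[
e(t)=\frac1{2\pi\mathrm i}\int_{\Gamma_t}e^{zt}z^{-1}\big(E(0)-E(z)\big)g\,dz\quad(t>0),\qquad e(0)=E(0)g .
\]
Hence $\tn{e(t)}\lesssim\mathcal N(g)$ by \eqref{eq:contour}, and (iv) follows from \eqref{eq:N}.

\textbf{4.} For (ii), we use the iteration argument of \cite{BraSTW77}, see also \cite[Ch.~3]{Tho06}. Let $\varepsilon(t)$ be the operator norm of $\E(t)$ in $L^2(\Omega)$. By \eqref{eq:E1} and \eqref{eq:D0}, $\|E(z)g\|\lesssim H^2\|g\|$. Together with $\varepsilon(t)\le2$, this gives $\varepsilon(t)\lesssim\min\{1,H^2/t\}$. By \eqref{eq:contour} and \eqref{eq:N},
\begin{equation}\label{eq:smoothing}
\tn{\E(t)e^{-tL}u_0}\lesssim H^{k+1}t^{-1}\|L^{k/2}e^{-tL}u_0\|\lesssim H^{k+1}t^{-(k+2)/2}\|u_0\| .
\end{equation}
The semigroup property gives
\begin{equation}\label{eq:double}
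\E(2t)=\E(t)e^{-tL}+e^{-tL_H}P\E(t)=\E(t)e^{-tL}+e^{-tL}\E(t)-\E(t)^2 .
\end{equation}
The operators $\E(t)e^{-tL}$ and $e^{-tL}\E(t)$ are adjoint to each other. Therefore,
\[
\varepsilon(2t)\lesssim(H^2/t)^{(k+2)/2}+(H^2/t)\,\varepsilon(t).
\]
Applying this $k+2$ times yields $\varepsilon(t)\lesssim\min\{1,H^2/t\}^{(k+2)/2}$, which is the $L^2$-bound in (ii). The gradient bound follows from the first identity in \eqref{eq:double}, from \eqref{eq:smoothing}, and from
\[
\|\nabla e^{-tL_H}P\E(t)u_0\|\lesssim t^{-1/2}\varepsilon(t)\|u_0\|\lesssim t^{-1/2}(H^2/t)^{(k+1)/2}\|u_0\| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Up to signs, the functions $L^{-\nu}g$ are the Taylor coefficients of $G(z)g$ at $z=0$. Cauchy's estimate and \eqref{eq:D3} therefore give
\[
\tn{(1-R)L^{-\nu}g}\lesssim H^{k+1}\|g\|_{H^k(\T_H)},\qquad1\le\nu\le m .
\]
We apply this bound and \eqref{eq:ritz} to \eqref{eq:expansion} and to its time derivative. Since $2m\ge k+1$, we may use $s=k+2$ for the former and $s=k+1$ for the latter. We obtain
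\[
\|\nabla(1-R)u\|+\|(1-R)\partial_tu\|\lesssim H^{k+1}C^m_{\rm data}.
\]
As in \cite[Ch.~1]{Tho06}, the function $\vartheta=Ru-u_H$ satisfies $\vartheta(0)=0$ and
\[
(\partial_t\vartheta,v)+a(\vartheta,v)=-((1-R)\partial_tu,v),\qquad v\in X .
\]
Testing with $\partial_t\vartheta$ gives $\|\nabla\vartheta(t)\|^2\lesssim\int_0^T\|(1-R)\partial_tu\|^2\,ds$, and the claim follows.
\end{proof}

\subsection{Proof of the lower bounds}

We need two observations. First, let $u(t)=(1-e^{-tL})L^{-1}g$ be the solution for $f\equiv g$ and $u_0=0$. For $s>0$, we have $G(s^2)g=s^2\int_0^\infty e^{-s^2t}u(t)\,dt$, which is an average of $u$. Hence
\begin{equation}\label{eq:average}
\inf_{v\in X}\|\nabla(G(s^2)g-v)\|\le\epsilon_X(g)+Ce^{-s^2T}\|g\| .
\end{equation}
Second, let $\phi_1,\dots,\phi_M$ be vectors in a Hilbert space whose Gram matrix is at least $\gamma^2I$. Then every subspace $Y$ with $\dim Y\le M/2$ satisfies
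\begin{equation}\label{eq:gram}
\sum_i\dist(\phi_i,Y)^2\ge\gamma^2M/2 .
\end{equation}
Indeed, let $\Phi b=\sum_ib_i\phi_i$, and let $P_Y$ be the orthogonal projection onto $Y$. The sum is the squared Hilbert--Schmidt norm of $(1-P_Y)\Phi$. This map is bounded below by $\gamma$ on $\ker(P_Y\Phi)$, which has dimension at least $M/2$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\textbf{1.} For (a), take $N+1$ disjointly supported copies of a smooth bump in $\Omega$, scaled to diameter $h\sim(N+1)^{-1/d}$. Their span contains some $g\ne0$ for which $u(T)$ is $a$-orthogonal to $X$. Then
\[
\epsilon_X(g)\gtrsim\|L^{1/2}u(T)\|\gtrsim\|g\|_{-1}\gtrsim\|g\|^2/\|\nabla g\|\gtrsim h^{k+1}\|g\|_k .
\]
So \eqref{eq:hyp} forces $h\lesssim H$, which proves (a).

\textbf{2.} Parts (b) and (c) use a family of exponential layers. Let $H\lesssim h\le1$, and set
\[
r=\lfloor|\log H|/20\rfloor,\qquad s_i=h^{-1}r^2e^{i/r},\quad i=1,\dots,r^2 .
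\]
For small $H$, we have $r^2\le hs_i\le e^{2r}/2$. The functions $\sqrt{2s_i}\,e^{-s_i\xi}$ in $L^2(0,\infty)$ have the Gram matrix with entries $\operatorname{sech}((i-j)/(2r))$. Since $\operatorname{sech}(x/2)=\int_{\mathbb R}e^{\mathrm ix\tau}\operatorname{sech}(\pi\tau)\,d\tau$, its quadratic form is
\[
\int_{\mathbb R}\Big|\sum_jb_je^{\mathrm ij\tau/r}\Big|^2\operatorname{sech}(\pi\tau)\,d\tau\ge2\pi r\operatorname{sech}(\pi^2r)|b|^2\ge e^{-\pi^2r}|b|^2 .
\]
Here we restricted the integral to $|\tau|\le\pi r$ and used Parseval's identity. Passing from $(0,\infty)$ to $(0,h)$ changes each entry by at most $e^{-2r^2}$. For large $r$, the Gram matrix on $(0,h)$ is thus at least $e^{-10r}I$.

Below we select $M\sim h^{-d}$ points $y$ such that the cubes $y+(-2h,2h)^d$ are disjoint and lie in $\Omega$. On each cube, let $\xi=x_1-y_1$. Let $B_y=y+(0,h)^d$ and $B=\bigcup_yB_y$. By the above, the $Mr^2$ functions $\phi_{y,i}=e^{-s_i\xi}\mathbf 1_{B_y}$ have a Gram matrix in $L^2(B)$ that is at least $h^de^{-12r}I$. Note that $e^{-cr^2}$ and $e^{-s_i^2T}$ decay faster than any power of $H$.

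\textbf{3.} For (b), select $M\sim\Hb^{-d}$ elements $K\in\T_{\Hb}$ at distance at least $\Hb$ from each other and from $\partial\Omega$. For each of them, let $y$ be the center of the face on which $x_1$ is minimal. Let $h$ be a small multiple of $\Hb$, so that the cube around $y$ meets $K$ in its half $\{\xi>0\}$ and meets no other selected element. For $s=s_i$, the function
\[
w=s^{-2}\big(1-\tfrac12e^{-s\xi}\big)\quad(\xi>0),\qquad w=\tfrac12s^{-2}e^{s\xi}\quad(\xi<0)
\]
solves $s^2w-\Delta w=\mathbf 1_K$ in this cube. Hence $G(s^2)\mathbf 1_K-w$ is a local $s^2$-solution there, and $G(s^2)\mathbf 1_K$ is one in all other cubes. Lemma~\ref{lem:hom}(b) gives
\[
\|\partial_1G(s_i^2)\mathbf 1_K-(2s_i)^{-1}\phi_{y,i}\|_B\lesssim e^{-cr^2}.
\]
Suppose that $N\le Mr^2/2$. By \eqref{eq:gram}, one of the functions $(2s_i)^{-1}\phi_{y,i}$ has distance at least $ch^{1+d/2}e^{-8r}\gtrsim H^{7/5}\|\mathbf 1_K\|_k$ from $\partial_1X|_B$. In view of \eqref{eq:average}, this contradicts \eqref{eq:hyp} for small $H$.

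\textbf{4.} For (c), let $A=1$ where $x_1\in(0,2h)+4h\mathbb Z$, and let $A=4$ elsewhere. Select all $y\in4h\mathbb Z^d$ whose cubes lie in $\Omega$. The function
\[
w=s^{-2}x_1-s^{-3}e^{-s\xi}\quad(\xi>0),\qquad w=s^{-2}x_1-s^{-3}e^{s\xi/2}\quad(\xi<0)
\]
is continuous, and $A\partial_1w$ equals $2s^{-2}$ on both sides of $\xi=0$. It therefore solves $s^2w-\operatorname{div}(A\nabla w)=x_1$ in the cube. Lemma~\ref{lem:hom}(b) gives
\[
\Big\|\partial_1G(s_i^2)x_1-s_i^{-2}-s_i^{-2}\sum_y\phi_{y,i}\Big\|_B\lesssim e^{-cr^2}.
\]
Let $Y$ be spanned by $\partial_1X|_B$ and the functions $\mathbf 1_{B_y}$. The support of each spanning function of $X$ meets at most one box $B_y$. Hence $Y$ is an orthogonal sum of subspaces of the spaces $L^2(B_y)$. Suppose that $N+M\le Mr^2/2$. By \eqref{eq:gram}, there is an index $i$ with
\[
\dist\Big(\sum_y\phi_{y,i},Y\Big)^2=\sum_y\dist(\phi_{y,i},Y)^2\ge\tfrac12Mh^de^{-12r}\gtrsim e^{-12r}.
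\]
With \eqref{eq:average} and $s_i^{-2}\ge h^2e^{-4r}$, we obtain $\epsilon_X(x_1)\gtrsim h^2e^{-10r}\ge H^{5/2}$. For $k\ge2$ and small $H$, this contradicts \eqref{eq:hyp}.
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that Theorem~\ref{thm:main}(i) is false for the eho-LOD space.

\begin{example}[Order reduction for incompatible data]\label{ex:lod}
Let $\Omega=(0,1)^d$ carry a uniform mesh of side $H$, and let $A=1$, $f=1$, and $u_0=0$. Let $X$ be the space of \cite{KalKMW25} with a fixed degree $p$, a fixed number $j$ of enrichments, and any localization parameter. We claim that $\epsilon_X(1)\gtrsim H^{3/2}$ for small $H$, with a constant that also depends on $j$.

The basis of $X$ consists of chains $\Lambda^0,\dots,\Lambda^j$. Each of these functions vanishes outside a patch. On each element $K$ of its patch, it satisfies
\[
a(\Lambda^0,w)=0\qquad\text{or}\qquad a(\Lambda^\nu,w)=-(\Lambda^{\nu-1},w),
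\]
respectively, for all $w\in H^1_0(K)$ with $\Pi_0w=0$. So $\Delta\Lambda^0$ and $\Delta\Lambda^\nu-\Lambda^{\nu-1}$ are polynomials of partial degree at most $p$ on $K$. Consequently, there is $M=M(p,j,d)$ such that $\Delta^M\partial_1v=0$ in every element for all $v\in X$.

We apply Lemma~\ref{lem:hom}(b) to $G(H^{-2})1-H^2(1-e^{-x_1/H})$, with $y=(0,\frac12,\dots,\frac12)$ and $\rho=\frac14$. Up to an $L^2$-error $\mathcal O(e^{-c/H})$, it gives $\partial_1G(H^{-2})1=He^{-x_1/H}$ on at least $cH^{1-d}$ elements adjacent to $\{x_1=0\}$. The kernel of $\Delta^M$ is closed in $L^2((0,1)^d)$ and does not contain $e^{-x_1}$. By scaling, each of these elements contributes at least $cH^{d+2}$ to the squared distance of $He^{-x_1/H}$ from $\partial_1X$. Summation and \eqref{eq:average} prove the claim.
\end{example}

The second example shows that, for large $k$, smoothness of $u_0$ cannot replace the condition in Theorem~\ref{thm:main}(iv).

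\begin{example}[Smooth initial values]\label{ex:init}
Fix a cube $Q^*\Subset\Omega$, the concentric cube $Q$ of half its size, and $u_0\in C_c^\infty(\Omega)$ with $u_0=x_1$ on $Q^*$. We claim that for every large $N$ there is a coefficient $1/3\le A\le1$ such that
\[
\sup_{t\le T}\inf_{v\in X}\|\nabla(e^{-tL}u_0-v)\|\gtrsim1/N\qquad\text{whenever }\dim X\le N .
\]
Thus, for $N\sim H^{-d}$, no order above $d$ holds uniformly in $t$ and $A$.

Let $M=2N$, and let $\Lambda$ be large in terms of $N$ and $T$. For $0\le m\le M$, put
\[
n_m=\Lambda^{4^m},\qquad z_m=(\Lambda n_m)^2,\qquad b_m(x_1)=2+\frac1M\sum_{i=1}^m\cos(n_ix_1),
\]
and take $A=1/b_M$. Let $v_m=z_mG(z_m)u_0$ and $w_m=\int_0^{x_1}b_M/b_m$. Integration by parts gives $|w_m-x_1|\lesssim n_m^{-3}$. In $Q^*$, we have
\[
\big(z_m-\operatorname{div}A\nabla\big)(w_m-v_m)=z_m(w_m-x_1)-(1/b_m)' .
\]
We subtract the solution of this equation in $H^1_0(Q^*)$ and apply Lemma~\ref{lem:hom}(b) to the remainder. This yields
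\[
\|A\partial_1v_m-1/b_m\|_Q\lesssim z_m^{1/2}n_m^{-3}+z_m^{-1/2}n_m+z_m^{1/2}e^{-c\sqrt{z_m}}\lesssim1/\Lambda .
\]
For $1\le m\le M$, it follows that in $L^2(Q)$
\[
MA\,\partial_1(v_{m-1}-v_m)=\phi_m+\mathcal O(1/M+M/\Lambda),\qquad\phi_m=b_{m-1}^{-2}\cos(n_mx_1).
\]
The functions $\phi_m$ have norms of order one. Their mutual inner products are $\mathcal O(1/\Lambda)$, again by integration by parts. By \eqref{eq:gram}, one of them has distance at least $c$ from $A\partial_1X|_Q$. Hence some $v_m$ has distance at least $c/N$ from $X$ in $H^1_0(\Omega)$. Since $v_m=z_m\int_0^\infty e^{-z_mt}e^{-tL}u_0\,dt$, the claim follows as in \eqref{eq:average}.
\end{example}

\section{Conclusion}\label{sec:conclusion}

For parabolic problems with rough coefficients, the higher-order rates of elliptic numerical homogenization can be reached without temporal regularity of the source and without compatibility conditions. Our space is computed locally, and its dimension is optimal up to a constant. For $k\ge2$ and $d\le2$, so is its patch size.

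For $d\ge3$, a gap remains between the $|\log H|$ layers that we use and the $|\log H|^{2/d}$ layers that are necessary. The results concern the semi-discrete method with exactly solved local problems. We have not optimized the constants $J$ and $C_1$ or implemented the method. Its offline stage contains a local singular value problem in $d+1$ variables and is more involved than that of the eho-LOD method.

\begin{thebibliography}{KalKMW26}

\bibitem[BabL11]{BabL11} I.~Babu\v ska and R.~Lipton. Optimal local approximation spaces for generalized finite element methods with application to multiscale problems. \emph{Multiscale Model. Simul.} 9 (2011).

\bibitem[BraSTW77]{BraSTW77} J.~H. Bramble, A.~H. Schatz, V.~Thom\'ee, and L.~B. Wahlbin. Some convergence estimates for semidiscrete Galerkin type approximations for parabolic equations. \emph{SIAM J. Numer. Anal.} 14 (1977).

\bibitem[ChuJLW26]{ChuJLW26} E.~T. Chung, L.~Jiang, M.~Li, and Y.~Wang. Decoupling scales via localized subspace iteration and temporal splitting for multiscale parabolic equations. arXiv:2605.08634.

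\bibitem[DonHM23]{DonHM23} Z.~Dong, M.~Hauck, and R.~Maier. An improved high-order method for elliptic multiscale problems. \emph{SIAM J. Numer. Anal.} 61 (2023).

\bibitem[DruKZ09]{DruKZ09} V.~Druskin, L.~Knizhnerman, and M.~Zaslavsky. Solution of large scale evolutionary problems using rational Krylov subspaces with optimized shifts. \emph{SIAM J. Sci. Comput.} 31 (2009).

\bibitem[HauLM25]{HauLM25} M.~Hauck, A.~Lozinski, and R.~Maier. A generalized framework for higher-order localized orthogonal decomposition methods. arXiv:2506.19462.

\bibitem[HauMP26]{HauMP26} M.~Hauck, C.~Ma, and D.~Peterseim. Local approximation of $A$-harmonic functions and the super-localization conjecture. arXiv:2610.25230.

\bibitem[Hor50]{Hor50} A.~Horn. On the singular values of a product of completely continuous operators. \emph{Proc. Natl. Acad. Sci. USA} 36 (1950).

\bibitem[JerL99]{JerL99} D.~Jerison and G.~Lebeau. Nodal sets of sums of eigenfunctions. In \emph{Harmonic Analysis and Partial Differential Equations}, University of Chicago Press, 1999.

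\bibitem[KalKMW25]{KalKMW25} B.~Kalyanaraman, F.~Krumbiegel, R.~Maier, and S.~Wang. Optimal higher-order convergence rates for parabolic multiscale problems. arXiv:2510.09514.

\bibitem[KalKMW26]{KalKMW26} B.~Kalyanaraman, F.~Krumbiegel, R.~Maier, and S.~Wang. Enriched higher-order multiscale approaches with applications to wave propagation. arXiv:2605.30118.

\bibitem[KruM25]{KruM25} F.~Krumbiegel and R.~Maier. A higher order multiscale method for the wave equation. \emph{IMA J. Numer. Anal.} 45 (2025).

\bibitem[LiW00]{LiW00} P.~Li and J.~Wang. Counting dimensions of $L$-harmonic functions. \emph{Ann. of Math.} 152 (2000).

\bibitem[Mai21]{Mai21} R.~Maier. A high-order approach to elliptic multiscale problems with general unstructured coefficients. \emph{SIAM J. Numer. Anal.} 59 (2021).

\bibitem[M\aa lP14]{MalP14} A.~M\aa lqvist and D.~Peterseim. Localization of elliptic multiscale problems. \emph{Math. Comp.} 83 (2014).

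\bibitem[M\aa lP18]{MalP18} A.~M\aa lqvist and A.~Persson. Multiscale techniques for parabolic equations. \emph{Numer. Math.} 138 (2018).

\bibitem[MelB96]{MelB96} J.~M. Melenk and I.~Babu\v ska. The partition of unity finite element method: basic theory and applications. \emph{Comput. Methods Appl. Mech. Engrg.} 139 (1996).

\bibitem[New64]{New64} D.~J. Newman. Rational approximation to $|x|$. \emph{Michigan Math. J.} 11 (1964).

\bibitem[SchS22]{SchS22} J.~Schleu\ss{} and K.~Smetana. Optimal local approximation spaces for parabolic problems. \emph{Multiscale Model. Simul.} 20 (2022).

\bibitem[Tho06]{Tho06} V.~Thom\'ee. \emph{Galerkin Finite Element Methods for Parabolic Problems}. 2nd ed., Springer, 2006.

\end{thebibliography}

\end{document}
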